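\documentclass[onecolumn,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{hyperref}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Exact Condensate Fractions and a Sharp Threshold for Out-of-Equilibrium Bose--Einstein Condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ikeda and Ueda recently described Bose--Einstein (BE) condensation of a trapped gas that is pumped at a high level and loses particles from every level. Their analysis uses a decoupling approximation and leaves open the limiting condensate fraction in two and three dimensions. Here we determine this fraction rigorously from the many-body master equation, without decoupling. In one dimension their formula is exact. In two dimensions we obtain the fraction in closed form, show that the condensate is fragmented over all even shells, and find a sharp pump threshold with a loss-dependent critical exponent. In three dimensions no mode is macroscopically occupied at fixed reduced rates, whereas a condensate with an explicit fraction forms at a fixed ratio of loss to relaxation.
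\end{abstract}

\maketitle

\section{Introduction}

Bose--Einstein (BE) condensation in equilibrium follows from the limited capacity of the excited states. Polaritons \cite{Kasprzak}, cavity photons \cite{Klaers}, and excitons in Cu$_2$O \cite{Morita} condense under different conditions. These particles decay and must be replenished, so their steady state carries a current and has no known Gibbs form. Whether a mode is macroscopically occupied \cite{Penrose} must then be decided from the dynamics.

This question is usually studied with kinetic equations in which products of occupation numbers are factorized. For a fixed set of modes at high density, such equations predict that several modes can condense together, which is known as Bose selection \cite{Vorberg2013,Vorberg2018} and is governed by antisymmetric Lotka--Volterra dynamics \cite{Knebel}. For biased hopping on a chain, Garbe \textit{et al.} found condensation on alternate sites near the drain by mean-field theory and simulation \cite{Garbe}. In a continuous spectrum, condensation has long been identified with a particle flux into zero energy \cite{Zeldovich,Ballew}. That description does not say which states receive the flux.

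Ikeda and Ueda \cite{IU} introduced a master equation for a harmonically trapped ideal gas with thermal relaxation, uniform loss, and a pump at a level $k_G\gg1$. After decoupling the correlations, they derived a continuum equation and obtained the condensate fraction in one dimension. In $d=2$ and $3$ they noted that the weight $R_d$ missing from the continuum need not belong to the ground state, and they computed the ground-state fraction numerically at finite $k_G$. Its limit as $k_G\to\infty$, the existence of a phase transition, and the validity of the decoupling remained unsettled.

In this paper we settle these questions for the exact steady state. We first prove that the continuum equation holds without decoupling for $d=1,2,3$. We then determine how the residual weight is distributed. In one dimension all of it lies in the ground state [Eq.~\eqref{eq:1D}]. In two dimensions it is shared among the even shells [Eq.~\eqref{eq:2Dshells}], and the ground-state fraction [Eq.~\eqref{eq:2D}] vanishes below a critical pump when the reduced loss exceeds $2$. In three dimensions the fraction of every mode tends to zero in the limit considered in Ref.~\cite{IU}, even when $R_3>0$ [Eq.~\eqref{eq:3DA}]. A condensate is recovered if the loss rate is held fixed [Eq.~\eqref{eq:3DB}].

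The shell populations form an asymmetric inclusion process \cite{GRV}, which lacks the monotonicity used in the hydrostatic theory of Ref.~\cite{Bahadoran}. We instead adapt the entropy methods of Refs.~\cite{GPV,Yau}, applying them to marginals on a subregion as in Ref.~\cite{Holley}. Near the ground state we use the conserved quantities of the Volterra lattice \cite{KvM,Moser} as slow variables.

\section{Master equation for the shell populations}

\subsection{Microscopic processes}

Shell $k$ of an isotropic trap contains $M_k=\binom{k+d-1}{d-1}$ modes $(k,\alpha)$. As in the numerical calculations of Ref.~\cite{IU}, we keep the shells $0\le k\le k_{\max}$. The cutoff $k_{\max}\ge k_G$ is arbitrary, and all our estimates are uniform in it. We write
\begin{equation}
K=k_G,\quad p=\gamma_{\rm in}/\gamma_R,\quad g=\gamma_{\rm out}/\gamma_R,\quad
q=e^{-\beta\hbar\omega}\in(0,1),\quad \sigma=1-q,
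\end{equation}
where $\gamma_{\rm in}$, $\gamma_{\rm out}$, and $\gamma_R$ are the pump, loss, and relaxation coefficients. In units of $\gamma_R$, the Lindblad jump operators are $\sqrt p\,a_{K\alpha}^\dag$, $\sqrt p\,a_{K\alpha}$, $\sqrt g\,a_{k\alpha}$, $a^\dag_{k-1,\alpha'}a_{k\alpha}$, and $\sqrt q\,a^\dag_{k\alpha}a_{k-1,\alpha'}$.

Each of these operators maps distinct Fock states to multiples of distinct Fock states, and the Hamiltonian is diagonal. The diagonal elements of the density matrix therefore obey a closed equation exactly. Summing over $\alpha$, we find that the shell populations $N_k$ form an irreducible Markov chain with the rates
\begin{equation}
\begin{aligned}
k\to k-1:&\quad N_k(N_{k-1}+M_{k-1}), &\qquad
k-1\to k:&\quad qN_{k-1}(N_k+M_k),\\
\text{pump into }K:&\quad p(N_K+M_K), &
\text{removal from }k:&\quad (g+p\delta_{kK})N_k .
\end{aligned}
\end{equation}
We denote its generator by $\mL$, its stationary distribution by $P$, and stationary averages by $\av{\cdot}$. The notation $\av{F;A}$ restricts the average to an event $A$. We set $N=\sum_kN_k$, $\mN_k=\av{N_k}$, and $\mN=pM_K/g$. By symmetry in $\alpha$, the one-body density matrix of the diagonal steady state has the eigenvalues $\mN_k/M_k$. The condensate fraction is $f_0=\mN_0/\mN$.

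\subsection{Limit of a high pump level}

Let $\Lambda=K^{d-1}$. We take $K\to\infty$ at fixed $q$ in one of two ways:
\begin{align}
\text{(A)}&\quad p=\sigma G\Lambda,\quad g=\sigma\ell\Lambda/K,\quad G,\ell>0\text{ fixed};\\
\text{(B)}&\quad d=3,\quad p=\sigma G\Lambda,\quad G,g>0\text{ fixed}.
\end{align}
Limit (A) is that of Ref.~\cite{IU}, and $G$ and $\ell$ are the reduced pump and loss rates used there. In both limits $g\mN$ is of order $\Lambda^2$. Constants $C$, and those implied by $\lesssim$ and $O(\cdot)$, are independent of $K$, $k_{\max}$, and the shell index. Convergence of random variables is in mean unless stated otherwise.

For $\theta=g/(10p)$ and large $K$, we have
\begin{equation}
\mL e^{\theta N}=e^{\theta N}\bigl[pM_K(e^\theta-1)+2pN_K(\cosh\theta-1)-gN(1-e^{-\theta})\bigr]
\le g\theta e^{\theta N}(1.1\,\mN-0.75\,N).
\end{equation}
By the Foster--Lyapunov criterion \cite{MT}, the chain does not explode, $P$ exists and is unique, and the right-hand side has a nonnegative average. Splitting this average at $N=2\mN$ gives $\av{e^{\theta N}}\le4e^{2\theta\mN}$, so that
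\begin{equation}
\mathrm{Prob}[N\ge(2+t)\mN]\le4e^{-tM_K/10}.
\label{eq:tail}
\end{equation}
Thus all moments of $N/\mN$ are bounded. The identity $\av{\mL F}=0$ holds whenever $\av{(1+N)^2|F|}<\infty$. By Eq.~\eqref{eq:tail}, this includes polynomials and the logarithms of the marginals of $P$.

\section{Exact relations for the steady state}

\subsection{Mean populations}

The downward current and the particle balance are
\begin{equation}
J_k=\sigma N_{k-1}N_k+M_{k-1}N_k-qM_kN_{k-1},\qquad
\mL N_k=J_{k+1}-J_k-gN_k+pM_K\delta_{kK},
\label{eq:current}
\end{equation}
with $J_0=J_{k_{\max}+1}=0$. Hence $\av N=\mN$, and
\begin{equation}
\av{J_k}=g\sum_{i<k}\mN_i\lesssim\Lambda^2\quad(k\le K),\qquad \av{J_k}\le0\quad(k>K).
\label{eq:meanJ}
\end{equation}

Let $\mathsf H(n)=\sum_{i=1}^n1/i$, and set $N_{-1}=M_{-1}=0$. Since $(N_k+M_k)/(N_k+1)\ge1$,
\begin{equation}
\mL\,\mathsf H(N_k)\ge\sigma(N_{k+1}-N_{k-1})-M_{k-1}-qM_{k+1}-g\qquad(k<K).
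\label{eq:harmonic}
\end{equation}
Averaging for $k=0,2,\dots,2j$ and summing bounds the odd shells independently of the pump:
\begin{equation}
\mN_{2j+1}\le C_j(1+g).
\label{eq:odd}
\end{equation}

Dropping the product in $J_k$ gives $\mN_k/M_k\le q\mN_{k-1}/M_{k-1}+\av{J_k}/(M_kM_{k-1})$. We iterate this from $k=1$, using Eqs.~\eqref{eq:meanJ} and \eqref{eq:odd} and the polynomial growth of $M_k$. The result is
\begin{equation}
M_k\mN_k\lesssim\Lambda^2\quad(1\le k\le K),\qquad \sum_{k\ge K}\mN_k\lesssim\Lambda .
\label{eq:means}
\end{equation}
Substituting back into Eq.~\eqref{eq:meanJ} bounds the mean jump rate across each bond:
\begin{equation}
A_k:=\av{N_k(N_{k-1}+M_{k-1})+N_{k-1}(N_k+M_k)}\lesssim\Lambda^2\qquad(2\le k\le K).
\label{eq:activity}
\end{equation}
For $d\ge2$ this also holds at $k=1$, because $\mN_0\le\mN\lesssim\Lambda^2$. Finally, $\av{\mL N^2}=0$ gives $\mathrm{Var}\,N=\mN(1+\mN_K/M_K)\lesssim\mN$, so $N/\mN\to1$.

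\subsection{Entropy balance}

Let $P_b$ be the marginal of $P$ on the shells $k\ge b$, where $b<K$. For arbitrary fugacities $z_k>0$, define
\begin{equation}
F_b=P_b\Big/\prod_{k\ge b}z_k^{N_k}\binom{N_k+M_k-1}{N_k}.
\end{equation}
Consider a jump of rate $r$ that involves only these shells, and let $F_b'$ be the value after the jump. A shift of the summation variable gives $\av{rF_b'/F_b}=\av{\tilde r}$, where
\begin{equation}
\begin{aligned}
\tilde r&=(z_l/z_k)N_k(N_l+M_l)&&\text{for a hop with }r=N_l(N_k+M_k),\\
\tilde r&=z_k(N_k+M_k)&&\text{for a removal with }r=N_k,\\
\tilde r&=N_k/z_k&&\text{for an addition with }r=N_k+M_k .
\end{aligned}
\end{equation}
We apply the inequality $\ln t\le t-1-(\sqrt t-1)^2$ to these jumps in $\av{\mL\ln F_b}=0$ and obtain
\begin{equation}
0\le\sum_{\rm jumps}\Bigl\langle r\bigl(\sqrt{F_b'/F_b}-1\bigr)^2\Bigr\rangle\le\av{W_b}+B_b .
\label{eq:entropy}
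\end{equation}
Here $B_b$ is the sum of $\av{r\ln(F_b'/F_b)}$ over the two hops between $b$ and $b-1$, with $B_0=0$, and
\begin{align}
W_b={}&\sum_{k>b}(z_k-qz_{k-1})\left[\frac{N_{k-1}(N_k+M_k)}{z_{k-1}}-\frac{N_k(N_{k-1}+M_{k-1})}{z_k}\right]\notag\\
&+g\sum_{k\ge b}\bigl[z_k(N_k+M_k)-N_k\bigr]+p(1-z_K)\left[\frac{N_K}{z_K}-N_K-M_K\right].
\label{eq:W}
\end{align}

\subsection{Approximate symmetry between adjacent shells}

Let $\zeta$ be a configuration with the hopping particle removed, and let $e_k$ be a unit vector. We compare the two probability fluxes
\begin{equation}
\mathcal F_k^\downarrow(\zeta)=P(\zeta+e_k)(\zeta_k+1)(\zeta_{k-1}+M_{k-1}),\qquad
\mathcal F_k^\uparrow(\zeta)=P(\zeta+e_{k-1})(\zeta_{k-1}+1)(\zeta_k+M_k).
\end{equation}
Define $\varepsilon_k\ge0$ by $\Lambda^2\varepsilon_k^2=\sum_\zeta[(\mathcal F_k^\downarrow)^{1/2}-(\mathcal F_k^\uparrow)^{1/2}]^2$. For $2\le k\le K$, the Schwarz inequality and Eq.~\eqref{eq:activity} give
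\begin{equation}
\sum_\zeta|\mathcal F_k^\downarrow-\mathcal F_k^\uparrow|\lesssim\Lambda^2\varepsilon_k .
\label{eq:TV}
\end{equation}

We test Eq.~\eqref{eq:TV} against two kinds of function. If $\phi$ does not depend on $N_k$ or $N_{k-1}$, the quadratic terms cancel and
\begin{equation}
|\av{(M_{k-1}N_k-M_kN_{k-1})\phi}|\lesssim\Lambda^2\varepsilon_k\sup|\phi| .
\label{eq:exchange}
\end{equation}
If $\phi=\min(1,\zeta_k/T)$, which changes by at most $1/T$ in one step, then
\begin{equation}
M_{k-1}\av{N_k\phi(N_k)}\le M_k\av{N_{k-1}\phi(N_k)}+A_k/T+C\Lambda^2\varepsilon_k .
\end{equation}
Since $\phi(N_k)\le N_k/T$, it follows that
\begin{equation}
\av{N_k;N_k\ge T}\lesssim\Lambda^2\left(\frac1T+\frac{\varepsilon_k}{M_k}\right),\qquad
\mN_k\lesssim\Lambda+\frac{\Lambda^2\varepsilon_k}{M_k},
\label{eq:UI}
\end{equation}
where the second bound uses $T=\Lambda$.

To bound $\varepsilon_k$, we use Eq.~\eqref{eq:entropy} with $b=0$, $z_0=1$, $z_1=\dots=z_K=q$, and $z_k=q^{k-K+1}$ for $k>K$. For $2\le k\le K$, the downward hop contributes exactly $\Lambda^2\varepsilon_k^2$ to the sum over jumps. In $W_0$ the bonds $k=1$ and $k>K$ drop out, and the pump and loss terms are at most $C\Lambda^2$ on average. Summation by parts gives
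\begin{equation}
\Lambda^2\sum_{k=2}^K\varepsilon_k^2\lesssim\Lambda^2+\mN_1+\sum_{k=2}^{K-1}(M_{k+1}-M_{k-1})\mN_k
\lesssim\Lambda^2\left(1+\sum_{k=2}^K\frac{\varepsilon_k}{k}\right),
\end{equation}
where we used Eq.~\eqref{eq:UI} and $M_{k+1}-M_{k-1}\lesssim M_k/k$. Applying the Schwarz inequality to the last sum, we conclude that
\begin{equation}
\sum_{k=2}^K\varepsilon_k^2\lesssim1 .
\label{eq:eps}
\end{equation}

\section{Continuum limit without decoupling}

In this section we work in limit (A). With $m(x)=x^{d-1}/(d-1)!$, the continuum equation of Ref.~\cite{IU} reads
\begin{equation}
\frac{d}{dx}\bigl[n(n+m)\bigr]=\ell n,\qquad n_1[n_1+m(1)]=Gm(1),\qquad n_1:=n(1)>0 .
\label{eq:ODE}
\end{equation}
It is equivalent to $n'=(\ell-m')n/(2n+m)$, so its solution is smooth and positive on $(0,1]$. We prove that the exact steady state satisfies
\begin{equation}
\frac1\mN\sum_{k<xK}N_k\ \longrightarrow\ \frac{n(x)[n(x)+m(x)]}{Gm(1)}\qquad(0<x<1).
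\label{eq:hydro}
\end{equation}

\subsection{Comparison with the continuum profile}

Fix $x$ and consider $xK\le b<K$. Constants may now depend on $x$. We write $\mE_b$ for any error term whose sum of absolute values over this range is $o(K)$. By Eq.~\eqref{eq:eps}, $\varepsilon_b\ln K$ is such a term.

Choose $n_k=\Lambda n(k/K)$ for $k\le K$ and $z_k=z_Kq^{k-K}$ for $k>K$, with $z_k=n_k/(n_k+M_k)$ throughout. Define
\begin{equation}
X_k=\frac{N_k}{M_k},\qquad y_k=\frac{n_k}{M_k},\qquad V_k=\av{(X_k-y_k)(X_{k-1}-y_{k-1})}.
\end{equation}
The $V_k$ are bounded by Eq.~\eqref{eq:activity}. Let $\bar J_k$ be the current \eqref{eq:current} evaluated at the $n_k$. Expanding Eq.~\eqref{eq:W} in $\Delta_k=N_k-n_k$ gives the identity
\begin{equation}
W_b=\sum_{k>b}\eta_k\Delta_k\Delta_{k-1}
+\sum_{k>b}\lambda_k\Delta_k\bigl(\bar J_{k+1}-\bar J_k-gn_k+pM_K\delta_{kK}\bigr)
+\lambda_b\Delta_b(\bar J_{b+1}-gn_b),
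\label{eq:Wexp}
\end{equation}
where $\eta_k=(z_k-qz_{k-1})(z_{k-1}^{-1}-z_k^{-1})$ and $\lambda_k=M_k/[n_k(n_k+M_k)]$.

For $b\le k\le K$ we have $\eta_k=O(1/K)$, $\lambda_k\av{|\Delta_k|}\lesssim1$, and $\bar J_k=\sigma n_k(n_k+M_k)+O(\Lambda^2/K)$. By Eq.~\eqref{eq:ODE} and Taylor expansion, the bracket in the second sum is $O(\Lambda^2/K^2)$ for $k<K$ and $O(\Lambda^2/K)$ for $k=K$. For $k>K$, both $\eta_k$ and $\bar J_k$ vanish, and the remaining terms are at most $g\sum_{k>K}n_k\lesssim\Lambda^2/K$. Therefore
\begin{equation}
\av{W_b}\le\frac{C\Lambda^2}{K}\sum_{k=b+1}^K|V_k|+\sigma M_b^2\av{X_b-y_b}+\frac{C\Lambda^2}{K}.
\label{eq:Wbound}
\end{equation}

\subsection{Entropy flux and convergence}

We introduce the occupation per mode of shell $b-1$ as predicted from the higher shells,
\begin{equation}
Y_b=\av{X_{b-1}\,|\,N_k,\ k\ge b}.
\end{equation}
Appendix~\ref{app:flux} proves the two inequalities
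\begin{align}
B_b&\le-\sigma M_b^2\left[\frac{V_b}{1+y_b}+\av{X_b-y_b}\right]+\Lambda^2\mE_b,
\label{eq:flux}\\
V_b&\ge\bigl\langle[\min(Y_{b+1},T_0)-y_b]^2+(Y_{b+1}-T_0)_+\bigr\rangle-\mE_b,
\label{eq:Vlower}
\end{align}
where $T_0$ is a constant with $T_0\ge1+2\max_by_b$, and $t_+=\max(t,0)$.

When Eqs.~\eqref{eq:Wbound} and \eqref{eq:flux} are inserted into Eq.~\eqref{eq:entropy}, the linear terms cancel and leave an upper bound on $V_b$. Together with $V_b\ge-\mE_b$, this gives
\begin{equation}
|V_b|\le\frac CK\sum_{k=b+1}^K|V_k|+\mE_b .
\end{equation}
The discrete Gronwall inequality yields $\sum_b|V_b|=o(K)$. Equation~\eqref{eq:Vlower} then implies $\sum_b\av{|Y_{b+1}-y_b|}=o(K)$.

It remains to replace $Y_{b+1}$ by $X_b$. The variables $\min(X_b,T)-\av{\min(X_b,T)\,|\,N_k,\ k>b}$ are bounded and mutually orthogonal. The parts removed by the truncation are controlled by Eq.~\eqref{eq:UI}. Hence
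\begin{equation}
\Bigl\langle\Bigl|\frac1{K\Lambda}\sum_bM_b(X_b-Y_{b+1})\Bigr|\Bigr\rangle\lesssim\frac{T+1}{\sqrt K}+\frac1T .
\end{equation}
Letting $K\to\infty$ and then $T\to\infty$, and using Eq.~\eqref{eq:means}, we obtain $(K\Lambda)^{-1}\sum_{k\ge xK}N_k\to\int_x^1n$. Equation~\eqref{eq:hydro} follows from $N/\mN\to1$, $\mN/(K\Lambda)\to Gm(1)/\ell$, and Eq.~\eqref{eq:ODE}.

\section{Condensate fraction}

The right-hand side of Eq.~\eqref{eq:hydro} decreases to the continuum residual $R_d$ as $x\to0$. We now locate these particles, writing $\nu_k=N_k/\mN$.

\subsection{One dimension}

For $d=1$, Eq.~\eqref{eq:means} gives $\mN_k\lesssim1$ for $1\le k\le K$. The shells $1\le k<xK$ thus hold a fraction $O(x)$ of the particles. Letting $x\to0$ in Eq.~\eqref{eq:hydro} and integrating Eq.~\eqref{eq:ODE}, we find
\begin{equation}
\nu_0\to R_1=\frac{n_{\rm e}(n_{\rm e}+1)}{G},\qquad n_{\rm e}=\tfrac12W\bigl(2n_1e^{2n_1-\ell}\bigr),
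\label{eq:1D}
\end{equation}
where $W$ is the Lambert function. This is the formula of Ref.~\cite{IU}, which is therefore exact for the many-body steady state.

\subsection{Lowest shells in two and three dimensions}

Let $d\ge2$, and set $R=R_d$ in limit (A) and $R=1$ in limit (B). Equations~\eqref{eq:UI} and \eqref{eq:eps} give
\begin{equation}
\sum_{k=L_1}^{L_2}\mN_k\lesssim\Lambda L_2+\Lambda^2L_1^{3/2-d}\qquad(2\le L_1\le L_2\le K).
\label{eq:middle}
\end{equation}
We combine this with Eq.~\eqref{eq:hydro} in limit (A), and with Eq.~\eqref{eq:means} in limit (B). In both cases
\begin{equation}
\sum_{k\le L}\nu_k\to R\qquad\text{for }\tfrac12K^{3/4}\le L\le2K^{3/4}.
\label{eq:band}
\end{equation}

Take any subsequence along which $(\nu_0,\nu_1,\dots)$ converges in law. By Eq.~\eqref{eq:odd}, the limit has the form $(a_0,0,a_1,0,\dots)$, and $\sum_ja_j\le R$. We denote its expectation by $\E$. Appendix~\ref{app:balance} proves that $a_0\ge a_1\ge\cdots$ and that
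\begin{gather}
\E[\chi'(\Phi)\,\mD\Phi]=0,\qquad \Phi=\sum_jh(a_j),
\label{eq:balance}\\
\mD\Phi=\sum_j\left[\kappa_ja_ja_{j+1}\frac{h'(a_j)-h'(a_{j+1})}{a_j-a_{j+1}}-a_jh'(a_j)\right],\qquad
\kappa_j=\lim_{K\to\infty}\frac{(1+q)M_{2j+1}}{g}.\notag
\end{gather}
Here $\chi$ is any $C^2$ function with bounded $\chi'$ and $\chi''$. The function $h$ is either a polynomial divisible by $a^{60}$ or a $C^2$ function that vanishes near zero. The difference quotient means $h''(a_j)$ when $a_j=a_{j+1}$. Physically, the odd shell between $a_j$ and $a_{j+1}$ transmits a current $\kappa_ja_ja_{j+1}/(a_j-a_{j+1})$ in units of $g\mN$.

For the rest of this subsection, $g$ is independent of $K$, which covers $d=2$ and limit (B). Then $\mN$ is of order $\Lambda^2$, and Eqs.~\eqref{eq:middle} and \eqref{eq:band} imply $\sum_ja_j=R$. We may assume $R>0$. Put $S_j=\sum_{i\le j}a_i$, and define
\begin{equation}
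u_j=j+1+\sum_{i<j}\kappa_i,\qquad S_j^*=R\prod_{i>j}\left(1-\frac1{u_i}\right),\qquad a_j^*=S_j^*-S_{j-1}^*,
\label{eq:star}
\end{equation}
with $S_{-1}=S^*_{-1}=0$. The product converges, and $S_j^*\to R$. Since $a_j^*=S_j^*/u_j$ and $a_{j+1}^*=S_j^*/(u_{j+1}-1)$, the $a_j^*$ decrease strictly and satisfy
\begin{equation}
\kappa_j\frac{a_j^*a_{j+1}^*}{a_j^*-a_{j+1}^*}=S_j^* .
\label{eq:fixed}
\end{equation}
We show that $a_j=a_j^*$ with probability one.

\subsubsection{Upper bound}

The support of the limiting law is compact in the product topology. It consists of nonincreasing sequences with sum at most $R$. Suppose that $\delta=\sup(S_j-S_j^*)$, taken over the support and all $j$, is positive. Because $S_j^*\to R$, the supremum is attained at some index $j$.

Let $h(a)$ be the average of $(a-y)_+$ over a smooth probability density in $y$, compactly supported in $(a_{j+1}^*,a_j^*)$. For such $y$, the sequence $S_i^*-(i+1)y$ has its unique maximum at $i=j$. Hence
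\begin{equation}
\sum_i(a_i-y)_+=\max_{i\ge-1}[S_i-(i+1)y]\le\delta+S_j^*-(j+1)y,
\end{equation}
with equality if and only if $S_j=S_j^*+\delta$. Thus $\Phi$ is maximal on the support exactly at the points where $S_j=S_j^*+\delta$.

At these points $a_j\ge a_j^*$ and $a_{j+1}\le a_{j+1}^*$. It follows that $h'(a_i)=1$ for $i\le j$ and $h'(a_i)=0$ for $i>j$, and
\begin{equation}
\mD\Phi=\kappa_j\frac{a_ja_{j+1}}{a_j-a_{j+1}}-S_j\le S_j^*-S_j=-\delta .
\end{equation}
Both $\Phi$ and $\mD\Phi$ are continuous, since $a_i\le R/(i+1)$ makes their sums finite. By compactness, $\mD\Phi<0$ on the support wherever $\Phi$ is close enough to its maximum. Choosing $\chi'>0$ for these values of $\Phi$, and $\chi'=0$ for smaller values, contradicts Eq.~\eqref{eq:balance}. Therefore $S_j\le S_j^*$ for every $j$.

\subsubsection{Lower bound}

Write $a=a_j$, $a'=a_{j+1}$, and $M=M_{2j+1}$. By Eq.~\eqref{eq:odd}, $N_{2j+1}$ converges along a further subsequence, jointly with the $\nu_k$, to a variable $v$ of finite mean.

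We apply stationarity to $\psi(\nu_{2j},\nu_{2j+2})\min(N_{2j+1},T)/\mN$, where $\psi$ is bounded and Lipschitz and $T$ is an integer. Changes of $\psi$ contribute $O(T\Lambda^2/\mN^2)\to0$, so
\begin{equation}
\E\Bigl[\psi(a,a')\bigl\{\mathbf 1_{v<T}(v+M)(a'+qa)-\mathbf 1_{v\le T}\,v(a+qa')\bigr\}\Bigr]=0 .
\end{equation}
Letting $T\to\infty$ gives $\sigma(a-a')\E[v|a,a']=M(a'+qa)$. In particular, $a>a'$ whenever $a'>0$. Equation~\eqref{eq:meanJ} at $k=2j+2$ and Fatou's lemma then give, for every $t$,
\begin{equation}
\E S_j\ge\frac{\E[a'(\sigma v+M)]}{g}=\kappa_j\E\left[\frac{aa'}{a-a'};a'>0\right]\ge\kappa_j\E[(1+t)^2a'-t^2a].
\end{equation}
The last step uses $aa'/(a-a')-(1+t)^2a'+t^2a=[(1+t)a'-ta]^2/(a-a')$.

Choose $t=a^*_{j+1}/(a_j^*-a_{j+1}^*)$ and subtract Eq.~\eqref{eq:fixed}. The differences $Z_j=\E S_j-S_j^*$ obey
\begin{equation}
Z_j\ge\kappa_j\bigl[(1+t)^2(Z_{j+1}-Z_j)+t^2(Z_{j-1}-Z_j)\bigr],\qquad Z_{-1}=0,\qquad\lim_{j\to\infty}Z_j=0 .
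\end{equation}
This excludes a negative minimum, so $\E S_j\ge S_j^*$. Combined with the upper bound, it proves $S_j=S_j^*$ almost surely. The subsequence was arbitrary and the moments are bounded, so
\begin{equation}
\nu_{2j}\to a_j^*,\qquad\nu_{2j+1}\to0 .
\label{eq:limit}
\end{equation}

\subsection{Two dimensions}

Let $c=g/(1+q)$, which for $d=2$ equals $\ell\tanh(\beta\hbar\omega/2)$. Then $\kappa_j=2(j+1)/c$ and $u_j=(j+1)(j+c)/c$. The product in Eq.~\eqref{eq:star} telescopes to $S_j^*=R_2(j+1)/(j+1+c)$, and hence
\begin{equation}
\nu_{2j}\to\frac{R_2\,c}{(j+c)(j+1+c)} .
\label{eq:2Dshells}
\end{equation}
Whenever $R_2>0$, every even shell is macroscopically occupied and the condensate is fragmented.

To evaluate $R_2=n(0^+)^2/G$, we parametrize Eq.~\eqref{eq:ODE} by $dx/ds=-(2n+x)$ and $dn/ds=(1-\ell)n$. The solution is
\begin{equation}
n=n_1e^{(1-\ell)s},\qquad x=e^{-s}\left[1-2n_1\int_0^se^{(2-\ell)t}\,dt\right],\qquad n_1=\frac{\sqrt{1+4G}-1}{2}.
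\end{equation}
If $2n_1>\ell-2$, then $x$ reaches zero at a finite $s$, where $n>0$. Otherwise $x$ and $n$ vanish together as $s\to\infty$. We obtain
\begin{equation}
\boxed{\ \lim_{K\to\infty}f_0^{(2{\rm D})}=\frac{1}{1+\ell\tanh(\beta\hbar\omega/2)}\;\frac{n_1}{1+n_1}
\left(1+\frac{2-\ell}{2n_1}\right)_+^{2(\ell-1)/(\ell-2)}\ }
\label{eq:2D}
\end{equation}
where the last factor is replaced by $e^{-1/n_1}$ at $\ell=2$.

For $\ell\le2$, a condensate exists at every pump strength. For $\ell>2$, the limiting fraction is zero up to a critical pump and grows continuously above it:
\begin{equation}
G_c=\frac{\ell(\ell-2)}{4},\qquad\lim_{K\to\infty}f_0^{(2{\rm D})}\propto(G-G_c)^{2(\ell-1)/(\ell-2)}\quad(G\downarrow G_c).
\end{equation}
The model thus has a nonequilibrium phase transition whose exponent varies with the loss. As $G\to\infty$, the limiting fraction saturates at $1/(1+c)$, below unity.

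For $q=0.5$ and $G=\ell=0.1$, Eq.~\eqref{eq:2D} gives $(30/31)R_2\simeq0.8125$. The values obtained in Ref.~\cite{IU} from the decoupled equation are $0.82970$, $0.81910$, and $0.81471$ at $K=10^2$, $10^3$, and $10^4$. They are consistent with an approach to this limit.

\subsection{Three dimensions}

In limit (A), $g$ grows in proportion to $K$, so $\kappa_j=0$. Equation~\eqref{eq:balance} with $\chi'=1$ and $h=a^{60}$ gives $\E\sum_ja_j^{60}=0$. Hence $\nu_k\to0$ for each $k$. Since $M_k\to\infty$, we conclude that
\begin{equation}
\lim_{K\to\infty}\ \max_k\frac{\mN_k}{M_k\mN}=0\qquad\text{for all }G,\ell>0 .
\label{eq:3DA}
\end{equation}
There is no BE condensation in the sense of Ref.~\cite{Penrose}.

The residual weight can nevertheless be positive. Equation~\eqref{eq:ODE} gives $n'\le\ell/2$ and hence $n(0^+)\ge n_1-\ell/2$, so $R_3>0$ for $G>\ell(\ell+1)/2$. By Eq.~\eqref{eq:band}, this weight lies in the shells $k\le K^{3/4}$. It forms a generalized condensate in which no mode is macroscopically occupied, the analog of type III in the equilibrium classification \cite{BergLewis}.

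In limit (B), we have $\kappa_j=(j+1)(2j+3)/c$ and $u_j=(j+1)[1+j(4j+5)/(6c)]$, again with $c=g/(1+q)$. Equations~\eqref{eq:star} and \eqref{eq:limit} yield
\begin{equation}
\lim_{K\to\infty}f_0^{(3{\rm D})}=\prod_{j\ge1}\frac{j\,[6c+(j+1)(4j+5)]}{(j+1)[6c+j(4j+5)]}
=\prod_\pm\frac{\Gamma\bigl((13\pm\sqrt{25-96c})/8\bigr)}{\Gamma\bigl((17\pm\sqrt{1-96c})/8\bigr)} .
\label{eq:3DB}
\end{equation}
This fraction is positive and independent of $G$. It tends to $1$ as $c\to0$, and by Stirling's formula it behaves as $\sqrt{2/(3c)}$ for large $c$.

The large-$c$ behavior suggests that $f_0\simeq R_3\sqrt{2/(3c)}\propto K^{-1/2}$ in limit (A). We have not proved this rate. It would give $0.031$ for the $K=10^4$ entry of Ref.~\cite{IU}, where the reported value is $0.033$.

\section{Conclusion}

We have determined the limiting condensate fractions of the Ikeda--Ueda model from its many-body master equation. The continuum equation correctly gives the fraction of particles that reaches the bottom of the spectrum. The degeneracy of the lowest shells then decides how these particles are distributed. At fixed reduced rates, they occupy the ground state in one dimension, the even shells in two dimensions, and a growing band of shells in three dimensions. The two-dimensional gas has a sharp pump threshold at strong loss. A three-dimensional condensate forms when the ratio of loss to relaxation stays fixed.

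These results concern an ideal gas with uniform loss and relaxation between adjacent shells only. The alternation between even and odd shells relies on the last assumption. A quantitative application to the exciton experiment \cite{Morita} would require control of longer-range relaxation, two-body loss, and corrections at finite $k_G$.

\appendix

\section{Derivation of the entropy-flux bounds}
\label{app:flux}

Here we derive Eqs.~\eqref{eq:flux} and \eqref{eq:Vlower}. In the range considered, $M_b$ is of order $\Lambda$, and $\av{X_b}$, $\av{Y_b}$, and $\av{X_bY_b}=\av{X_bX_{b-1}}$ are bounded. Equation~\eqref{eq:exchange} gives $\av{X_b-X_{b-1}}=O(\varepsilon_b)$.

\subsection{Slow variation of $Y_b$}

Let $\tilde Y_b=\av{Y_b\,|\,N_k,\ k>b}$. Taking $\phi=\mathrm{sgn}(\tilde Y_b-Y_{b+1})$ in Eq.~\eqref{eq:exchange} gives $\av{|\tilde Y_b-Y_{b+1}|}\lesssim\varepsilon_b$. Therefore
\begin{equation}
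\left\langle\frac{(Y_b-\tilde Y_b)^2}{(1+Y_b)(1+\tilde Y_b)^2}\right\rangle
=\left\langle\frac1{1+Y_b}-\frac1{1+\tilde Y_b}\right\rangle
\le\left\langle\frac1{1+Y_b}-\frac1{1+Y_{b+1}}\right\rangle+C\varepsilon_b .
\end{equation}
The sum over $b$ telescopes and is $O(\sqrt K)$. Thus $Y_b-Y_{b+1}\to0$ in probability when $b$ is chosen uniformly at random. Equation~\eqref{eq:UI} gives $\av{X_b;X_b\ge T}\lesssim1/T+\varepsilon_b$. Consequently, for functions $w$ that are bounded and Lipschitz uniformly in $K$,
\begin{equation}
\av{(X_b+X_{b-1})\,|w(Y_b)-w(Y_{b+1})|}=\mE_b .
\label{eq:slow}
\end{equation}

Taking $w(Y)=\min(Y,T_0)$, we obtain
\begin{equation}
\av{X_bX_{b-1}}\ge\av{X_bw(Y_b)}=\av{X_bw(Y_{b+1})}+\mE_b=\av{Y_{b+1}w(Y_{b+1})}+\mE_b .
\end{equation}
Hence $V_b\ge\av{Y_{b+1}w(Y_{b+1})-2y_bY_{b+1}+y_b^2}-\mE_b$. Equation~\eqref{eq:Vlower} now follows from the identity
\begin{equation}
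Yw(Y)-2yY+y^2=[w(Y)-y]^2+(T_0-2y)(Y-T_0)_+ .
\end{equation}

\subsection{Boundary term}

Let $\zeta$ now be a configuration of the shells $k\ge b$, and write $Y=Y_b(\zeta)$ and $Y^+=Y_b(\zeta+e_b)$. Summing $\mathcal F_b^\downarrow$ and $\mathcal F_b^\uparrow$ over the lower shells gives
\begin{equation}
\fd=P_b(\zeta+e_b)(\zeta_b+1)M_{b-1}(1+Y^+),\qquad\fu=P_b(\zeta)(\zeta_b+M_b)M_{b-1}Y .
\end{equation}
By Eq.~\eqref{eq:TV}, $\sum_\zeta|\fd-\fu|\lesssim\Lambda^2\varepsilon_b$. The boundary term is
\begin{equation}
B_b=-\sum_\zeta(\fd-q\fu)\ln\frac{F_b(\zeta+e_b)}{F_b(\zeta)} .
\end{equation}
Let $\hat Y$ and $\hat Y^+$ be $Y$ and $Y^+$ clipped to $[K^{-1},K^2]$, and define $\hat\fd$ and $\hat\fu$ with the clipped values. Then $B_b=B'+B''$ exactly, where
\begin{equation}
B'=-\sum_\zeta(\fd-q\fu)\ln\frac{\hat\fd}{\hat\fu},\qquad
B''=\sum_\zeta(\fd-q\fu)\ln\frac{z_b(1+\hat Y^+)}{\hat Y}.
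\end{equation}

Using $\ln t\le t-1$, we have
\begin{equation}
B'\le\sum_\zeta\bigl[\hat\fu-\fd+q(\hat\fd-\fu)\bigr]+\sum_\zeta\left[\fd\ln\frac{\fd}{\hat\fd}+q\fu\ln\frac{\fu}{\hat\fu}\right].
\end{equation}
Clipping from below raises the total fluxes by $O(\Lambda^2/K)$, so the first sum is at most $C\Lambda^2(\varepsilon_b+1/K)$. The second sum has positive terms only where $Y$ or $Y^+$ exceeds $K^2$. All moments of $X_b/K$ and $Y_b/K$ are bounded by Eq.~\eqref{eq:tail}, so these terms total less than any inverse power of $K$. Thus $B'\le\Lambda^2\mE_b$.

The logarithms in $B''$ are $O(\ln K)$, so we may interchange $\fd$ and $\fu$ at a cost $O(\Lambda^2\varepsilon_b\ln K)$. We weight $\ln(1+\hat Y^+)$ with $\sigma\fd$, and $\ln(z_b/\hat Y)$ with $\sigma\fu$. This gives
\begin{equation}
\frac{B''}{\sigma M_bM_{b-1}}=\left\langle(1+X_b)Y_b\ln\frac{z_b(1+\hat Y_b)}{\hat Y_b}\right\rangle
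+\av{(X_b-Y_b)\ln(1+\hat Y_b)}+\mE_b .
\label{eq:B2}
\end{equation}

In the first term, $Y\ln[z_b(1+\hat Y)/\hat Y]\le z_b(1+Y)-Y+Y/K^2$. The bound is linear in $Y$, so we may replace $Y_b$ by $X_{b-1}$ under the average. Since $z_b=y_b/(1+y_b)$, this term is at most
\begin{equation}
-\frac{\av{(1+X_b)(X_{b-1}-y_b)}}{1+y_b}+O(K^{-2})=-\frac{V_b}{1+y_b}-\av{X_b-y_b}+\mE_b .
\end{equation}

The second term of Eq.~\eqref{eq:B2} equals $\av{(X_b-X_{b-1})\ln(1+\hat Y_b)}$. For fixed $T>1$, put $w(Y)=\ln[1+\min(\hat Y,T)]$, so that $0\le\ln(1+\hat Y)-w(Y)\le Y/T$. The term is then at most
\begin{equation}
\av{(X_b-X_{b-1})w(Y_b)}+C/T .
\end{equation}
By Eq.~\eqref{eq:slow} we may replace $w(Y_b)$ by $w(Y_{b+1})$, and the resulting average is $O(\varepsilon_b)$ by Eq.~\eqref{eq:exchange}. Since $T$ is arbitrary, the second term is at most $\mE_b$. This proves Eq.~\eqref{eq:flux}.

\section{Derivation of the balance equation for the lowest shells}
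\label{app:balance}

Here $d\ge2$. By Eq.~\eqref{eq:tail}, the event $N>3\mN$ contributes less than any inverse power of $K$ to every average below. We therefore make all pointwise estimates on $N\le3\mN$.

\subsection{Ordering of alternate shells}

Let $T=\mN K^{-1/10}$, which is much larger than $\Lambda$. For $2\le k\le3K^{3/4}$, we apply stationarity to $\psi\,\mathsf H(N_{k-1})$, where
\begin{equation}
\psi=\min\bigl\{1,\,[(N_k-N_{k-2})/T-1]_+\bigr\}.
\end{equation}
Equation~\eqref{eq:harmonic} gives $\mL\,\mathsf H(N_{k-1})\ge\sigma T/2$ wherever $\psi>0$. The jumps that change $\psi$ have a mean total rate $O(\Lambda^2)$. Each changes $\psi$ by at most $1/T$, and $\mathsf H\lesssim\ln K$. Hence $T\av\psi\lesssim\Lambda^2\ln K/T$, and
\begin{equation}
\mathrm{Prob}[N_k-N_{k-2}\ge2T]\lesssim(g/\Lambda)^2K^{1/5}\ln K\lesssim K^{-9/5}\ln K .
\label{eq:order}
\end{equation}
This proves $a_j\ge a_{j+1}$.

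Let $r=\min(\lfloor k/2\rfloor,\lfloor K^{1/20}\rfloor)$. Suppose that the event in Eq.~\eqref{eq:order} occurs at none of the $r$ indices $k,k-2,\dots,k-2r+2$. Then $r(N_k-2rT)\le3\mN$, which implies $\nu_k\le5/r$. It follows that
\begin{equation}
\av{\nu_k^{60}}\lesssim k^{-60}+K^{-3}+(g/\Lambda)^2K^{1/4}\ln K .
\end{equation}
Since $1\lesssim g\lesssim K^{d-2}$, summation gives
\begin{equation}
\sum_{L_0\le k\le3K^{3/4}}\left(1+\frac{M_k}{g}\right)\av{\nu_k^{60}}\lesssim\frac1{L_0}+K^{-1/4}\ln K .
\label{eq:hightail}
\end{equation}

\subsection{Absence of macroscopic bursts}

Let $h$ be a polynomial of degree $s$ that is divisible by $a^{60}$. By Eq.~\eqref{eq:eps}, we can choose $L\in[K^{3/4},2K^{3/4}]$ such that $\varepsilon_i\to0$ for both $i=L$ and $i=L':=L-s-1$.

For these two indices, put $\tau_i=\sum_{k>i}\nu_k-(1-R)$. This tends to zero by Eq.~\eqref{eq:band}, and
\begin{equation}
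\mN\mL\tau_i=-J_{i+1}+g\mN(R-\tau_i).
\end{equation}
We also have $|J_{i+1}|\le J_{i+1}+2M_{i+1}N_i$, where $M_{i+1}\mN_i=o(\Lambda^2)$ by Eq.~\eqref{eq:UI}. For a fixed polynomial $F$ in the $\tau_i$, the second-order terms in $\mN\av{\mL F}$ are $O(\Lambda^2/\mN)$.

The choice $F=\tau_i^3$ thus gives $\av{\tau_i^2|J_{i+1}|}=o(\Lambda^2)$. Since $\av{|J_{i+1}|}\lesssim\Lambda^2$, the Schwarz inequality gives $\av{|\tau_iJ_{i+1}|}=o(\Lambda^2)$. Next, the choice $F=\tau_{L'}^2\tau_L$ gives
\begin{equation}
\av{\tau_{L'}^2J_{L+1}}=-2\av{\tau_{L'}\tau_LJ_{L'+1}}+o(\Lambda^2)=o(\Lambda^2).
\end{equation}
In the same way as before, $\av{|\tau_{L'}J_{L+1}|}=o(\Lambda^2)$. Therefore
\begin{equation}
\Bigl\langle|J_{L+1}|\sum_{k=L-s}^L\nu_k\Bigr\rangle=\av{|J_{L+1}|(\tau_{L'}-\tau_L)}=o(g\mN).
\label{eq:burst}
\end{equation}

\subsection{Volterra invariants}

Let $\mathsf Q$ be the symmetric matrix of size $L+2$ whose only nonzero entries are $\mathsf Q_{k,k+1}=\mathsf Q_{k+1,k}=\sqrt{\nu_k}$ for $0\le k\le L$. Define $\Phi_L=\frac12\mathrm{Tr}\,h(\mathsf Q^2)$. Expanding the trace in closed walks shows that $\Phi_L$ is a polynomial in the $\nu_k$. Each monomial has degree at least $60$ and involves at most $s$ consecutive shells.

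The Volterra equations $\dot\nu_k=\nu_k(\nu_{k+1}-\nu_{k-1})$, with $\nu_{-1}$ and $\nu_{L+1}$ set to zero, have the Lax form $\dot{\mathsf Q}=[\mathsf B,\mathsf Q]$, where $\mathsf B_{k,k+2}=-\mathsf B_{k+2,k}=\frac12\sqrt{\nu_k\nu_{k+1}}$ \cite{KvM,Moser}. They therefore conserve $\Phi_L$. With $\partial_k=\partial/\partial\nu_k$, this is the polynomial identity
\begin{equation}
\sum_{k=1}^L\nu_{k-1}\nu_k(\partial_{k-1}-\partial_k)\Phi_L=0 .
\label{eq:Volterra}
\end{equation}

We expand $\av{\mL\chi(\Phi_L)}/g=0$ in the jump size $1/\mN$. The Taylor remainder is $O(L\Lambda^2/(g\mN^2))=o(1)$. In the first-order terms, Eq.~\eqref{eq:Volterra} cancels the quadratic part of every current $J_k$ with $k\le L$. The term containing $J_{L+1}$ is $o(1)$ by Eq.~\eqref{eq:burst}, because $|\partial_L\Phi_L|\lesssim\sum_{k=L-s}^L\nu_k$. We are left with
\begin{equation}
\left\langle\chi'(\Phi_L)\left[\sum_{k=1}^L\frac{M_{k-1}\nu_k-qM_k\nu_{k-1}}{g}(\partial_{k-1}-\partial_k)\Phi_L-\sum_{k=0}^L\nu_k\partial_k\Phi_L\right]\right\rangle\to0 .
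\end{equation}
By Eq.~\eqref{eq:hightail}, the parts of $\Phi_L$ and of the bracket that involve $k>L_0$ are small in mean for large $L_0$, uniformly as $K\to\infty$. We may thus pass to the limit term by term.

When the odd shells are empty, $\mathsf Q$ is block diagonal and $\Phi_L=\sum_jh(a_j)$. Differentiating Eq.~\eqref{eq:Volterra} with respect to $\nu_{2j+1}$ at such a point gives
\begin{equation}
\partial_{2j}\Phi_L=h'(a_j),\qquad\partial_{2j+1}\Phi_L=\frac{a_jh'(a_j)-a_{j+1}h'(a_{j+1})}{a_j-a_{j+1}} .
\end{equation}
The bonds $k=2j+1$ and $k=2j+2$ then contribute $q$ and $1$, respectively, times
\begin{equation}
\frac{M_{2j+1}}{g}\,a_ja_{j+1}\frac{h'(a_j)-h'(a_{j+1})}{a_j-a_{j+1}} .
\end{equation}
This proves Eq.~\eqref{eq:balance} for polynomial $h$.

If $h$ is a $C^2$ function that vanishes near zero, we approximate $h''(a)/a^{58}$ uniformly on $[0,1]$ by polynomials, multiply by $a^{58}$, and integrate twice. Since $a_j\le1/(j+1)$ and $\kappa_j\lesssim(j+1)^2$, both $\Phi$ and $\mD\Phi$ converge uniformly. Equation~\eqref{eq:balance} therefore holds for such $h$ as well.

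\end{document}
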